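\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A gap in the truncated second main theorem\\ for a product of two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
\noindent For an entire curve in a product of two punctured hyperbolic
curves, Nevanlinna's theorem on each factor bounds the log canonical
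characteristic by twice the truncated counting function of the boundary.
We prove that the factor $2$ can be lowered to $2-\varepsilon$, unless the
curve lies on one of finitely many \'etale correspondences. Hence two
meromorphic functions that are extremal, or nearly so, for the second main
theorem and have the same preimage of a finite set are algebraically
dependent. We also prove a version over function fields.
\end{abstract}

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g$ and let $S\subset X$ be a
non-empty finite set with $\chi=2g-2+|S|>0$. For a transcendental holomorphic
map $f\colon\C\to X$ the second main theorem states that
$$\chi\,T(r,f)\le (1+o(1))\,\Nb(r,f^{-1}(S))$$
outside a set of $r$ of finite measure, where $\Nb$ counts each point once.
We call $f$ {\bf extremal} if the two sides are asymptotically equal. An
elliptic function with all its critical values in $S$ is an example.

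Now take two such pairs $(X_j,S_j)$, put $Y_j=X_j\setminus S_j$, and let $D$ be
the complement of $Y_1\times Y_2$ in $X_1\times X_2$. For
$F=(f_1,f_2)\colon\C\to X_1\times X_2$ write
$\Sigma=F^{-1}(D)=f_1^{-1}(S_1)\cup f_2^{-1}(S_2)$. Adding the two inequalities
gives
\begin{equation}\label{trivial}
\chi_1T(r,f_1)+\chi_2T(r,f_2)\le (2+o(1))\,\Nb(r,\Sigma).
\end{equation}
The left side is the characteristic of $F$ with respect to $K+D$. The
truncated form of the conjecture of Griffiths and Vojta (see \cite{Voj98,Voj11})
predicts that $2$ can be replaced by $1$ when $F$ is Zariski dense.

The first question raised by this conjecture is whether a Zariski dense curve
can attain or approach the constant $2$. Equality in (\ref{trivial}) means that
$f_1$ and $f_2$ are both extremal and that $f_1^{-1}(S_1)$ and $f_2^{-1}(S_2)$
almost coincide. So one is asking whether the set $f^{-1}(S)$ determines an
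extremal function up to algebraic dependence.

The answer is known when each $f_j$ takes values in $\C^*$ or in an elliptic
curve. In that case it follows from the work of Yamanoi \cite{Yam04} and of
Noguchi, Winkelmann and Yamanoi \cite{NWY08}, which gives the conjectured
constant. The corresponding unicity theorems, which are analogues of the
support problem of Erd\H{o}s, are in \cite{Yam04} and in the paper of Corvaja
and Noguchi \cite{CN12}. Related results over function fields are due to Corvaja
and Zannier \cite{CZ08}. All of these use the group structure. For arbitrary
Zariski dense curves we know of no earlier constant below $2$.

Some curves have to be excluded. By a {\bf correspondence} we mean the closure
in $X_1\times X_2$ of the image of a connected curve under a pair of finite
\'etale maps to $Y_1$ and $Y_2$. If the normalization of a correspondence has
genus one, its universal covering gives equality in (\ref{trivial}). For
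$S_1=S_2=\{0,1,\infty\}$ this happens for the modular equation between
$\lambda(\tau)$ and $\lambda(5\tau)$, where $\lambda$ is Legendre's function. We
show that there is no other obstruction, and that there is a gap below $2$.

\begin{thm}\label{main1}
There are $\varepsilon>0$ and a finite, possibly empty, set of
correspondences, both depending only on $Y_1$ and $Y_2$, with the following
property. Let $F=(f_1,f_2)\colon\C\to X_1\times X_2$ be a transcendental
holomorphic map whose image lies neither in $D$ nor in one of these
correspondences. Then
$$\chi_1T(r,f_1)+\chi_2T(r,f_2)\le(2-\varepsilon)\,\Nb(r,\Sigma)$$
for all $r$ outside a set of finite Lebesgue measure.
\end{thm}

Put $\Theta(a,f)=1-\limsup_r\Nb(r,f^{-1}(a))/T(r,f)$. For a meromorphic function
the sum of these numbers is at most $2$.

\begin{cor}\label{unicity}
Let $S_1,S_2\subset\PP^1$ be finite sets, each with at least three points.
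There are $\varepsilon'>0$ and finitely many correspondences such that the
following holds. If $f_1,f_2$ are transcendental meromorphic functions with
$$f_1^{-1}(S_1)=f_2^{-1}(S_2)\quad\text{and}\quad
\sum_{a\in S_j}\Theta(a,f_j)\ge2-\varepsilon'\quad(j=1,2),$$
then $(f_1,f_2)$ takes its values in one of these correspondences. In
particular $f_1$ and $f_2$ are algebraically dependent, and $Y_1$ and $Y_2$
have a common finite \'etale cover.
\end{cor}

The preimages are compared only as sets. Multiplicities are ignored, the
points of $S_1$ are not matched with those of $S_2$, and nothing is assumed
about the order of growth.

Over function fields the trivial bound comes from the Hurwitz formula, and the
same proof improves it.

\begin{thm}\label{main2}
Let $\delta_0>0$. There are $\varepsilon>0$ and a finite set of
correspondences, depending only on $Y_1$, $Y_2$ and $\delta_0$, with the
following property. Let $M$ be a compact Riemann surface of genus $g$ and let
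$F\colon M\to X_1\times X_2$ be a non-constant holomorphic map whose image lies
neither in $D$ nor in one of these correspondences. If $\Sigma=F^{-1}(D)$
satisfies $|\Sigma|\ge\delta_0(2g-2+|\Sigma|)$, then
$$\chi_1\deg f_1+\chi_2\deg f_2\le(2-\varepsilon)(2g-2+|\Sigma|).$$
\end{thm}

\begin{rem}
We do not reach the conjectured constant $1$, and our $\varepsilon$ is not
effective. The condition on $|\Sigma|$ in Theorem \ref{main2} holds with
$\delta_0=1$ when $g\le1$. It cannot be dropped, because all Hecke
correspondences of a modular curve give equality in the trivial bound; compare
\cite{ACG12}.
\end{rem}

In Section \ref{family} we assume that one of the theorems fails and obtain a
family of curves on which $f_1$ and $f_2$ are nearly isometric for the
Poincar\'e metric of the complement of $\Sigma$. The estimates there follow the
method of negative curvature as in \cite{CG72}. In Section \ref{limits} we pass
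to a limit measure, in the spirit of the currents used by McQuillan
\cite{McQ98}. Ratner's theorem then shows that near a positive proportion of
the points of $\Sigma$ the curves are close to a single correspondence.
Section \ref{discard} proves that this cannot happen, because the logarithmic
normal bundle of a correspondence is negative. The potential built there
plays the part of the Margulis functions of homogeneous dynamics \cite{EMM98}.

\section{Notation}

The following conventions hold throughout, with $j\in\{1,2\}$.

\begin{itemize}
\item[(i)] $\HH$ is the upper half plane and $G=\mathrm{PSL}_2(\R)$. Hyperbolic
metrics have curvature $-1$. The area form $\alpha_j$ of $Y_j$ has mass
$2\pi\chi_j$.

\item[(ii)] A \emph{cusp coordinate} at a puncture of a hyperbolic surface is
a uniformizing variable $\tau=x+iy\in\HH$ in which the puncture is $\infty$ and
its stabilizer is generated by $\tau\mapsto\tau+1$. We put
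$\zeta=e^{2\pi i\tau}$. By Shimizu's lemma \cite{Shi63} the sets $\{y>1\}/\Z$
are embedded and pairwise disjoint. On them we call $y$ the \emph{height}.
All other points have height $1$.

\item[(iii)] A correspondence $Z$ is the closure of the image of
$(\pi_1,\pi_2)$, where $\pi_j\colon\HH\to Y_j$ are universal coverings with
groups $\Gamma_j$ such that $\Gamma=\Gamma_1\cap\Gamma_2$ has finite index in
both. We put $Z^\circ=\Gamma\backslash\HH$. The pair $(\pi_1,\pi_2)$ is
\emph{adapted} to a cusp $c$ of $Z^\circ$ if $\tau$ is a cusp coordinate at $c$.
Then the stabilizer of $\infty$ in $\Gamma_j$ consists of the translations by
$n_j^{-1}\Z$, with coprime positive integers $n_1,n_2$.

\item[(iv)] For two lattices $\Gamma_1,\Gamma_2\subset G$, only countably many
$\gamma\in G$ make $\gamma\Gamma_1\gamma^{-1}$ commensurable with $\Gamma_2$.
Indeed, $\gamma$ is determined by the isomorphism it induces between two
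finitely generated subgroups of finite index. In particular the set of
correspondences is countable.

\item[(v)] For $r>1$ put $w_r(z)=\log^+\bigl(r/\max(1,|z|)\bigr)$. Then
$\Nb(r,\Sigma)=\sum_{z\in\Sigma}w_r(z)$ and $T(r,f)=\int w_r\,f^*\omega$, where
$\omega$ is a smooth area form of mass $1$. We use the first main theorem and
the calculus lemma as they are found in \cite{NW14}.

\item[(vi)] $\Delta V$ is the distribution given in a local coordinate by
$(V_{xx}+V_{yy})\,dx\,dy$, and $\langle V\rangle_r$ is the mean of $V$ on the
circle of radius $r$. Jensen's formula reads
$\int w_r\Delta V=2\pi(\langle V\rangle_r-\langle V\rangle_1)$.

\item[(vii)] For $F\colon M\to X_1\times X_2$ as in either theorem, with $M=\C$
or $M$ compact, put $\Omega=M\setminus\Sigma$. This surface is hyperbolic. We
write $dA$ for its area form and $\|\cdot\|$ for the operator norm of a
differential in its metric. If $M=\C$, then $\Sigma$ is infinite by the big
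Picard theorem, and so $\log r=o(\Nb(r,\Sigma))$.

\item[(viii)] On $\Omega$ let $\tau_j$ be a local lift of $f_j$ to $\HH$, and
$y_j=\im\tau_j$. Put $a_j=\|d\tau_j\|/y_j$, so that $f_j^*\alpha_j=a_j^2\,dA$.
The Schwarz lemma gives $a_j\le1$. When both $f_j$ are non-constant we put
$$\rho=\frac{d\tau_2}{d\tau_1},\qquad
u=\log\frac{|\rho|\,y_1}{y_2}=\log\frac{a_2}{a_1}.$$

\item[(ix)] A continuous, locally integrable function
$V\colon\Omega\to[-\infty,\infty)$ is \emph{admissible} if it is bounded above
and $\Delta V\ge-E\,dA$, where $E\ge0$ and $E\,dA$ has locally finite mass on
$M$. Adding a local potential of $E\,dA$ makes $V$ subharmonic and bounded above
near each point of $\Sigma$. So $\Delta V$ extends to a measure on $M$, and the
inequality persists there.
\end{itemize}

\section{Selecting a family of almost extremal curves}\label{family}

Suppose that Theorem \ref{main1} or Theorem \ref{main2} is false, and enumerate
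the correspondences. For every $n\ge2$ there is then a map $F_n$ whose image
lies in none of the first $n$ correspondences and which violates the asserted
inequality with $\varepsilon=1/n$.

In the compact case put $w=1$ and $N=2g-2+|\Sigma|$, and let $\cU$ be a
non-principal ultrafilter on the set of indices $n$.

In the case $M=\C$ put $\cA(r)=\int_{|z|<r}dA$ and
$\cT(r)=\int w_r\,dA=\int_1^r\cA(s)\,ds/s$. By the calculus lemma
\begin{equation}\label{calculus}
\cA'(r)\le\cA(r)^2\quad\text{and}\quad\cA(r)\le r\,\cT(r)^2
\end{equation}
outside a set of finite measure. So for each $n$ there is an unbounded set of
radii $r$ at which (\ref{calculus}) holds and the asserted inequality fails.
Our index set consists of these pairs $(n,r)$, and we put $w=w_r$ and
$N=\Nb(r,\Sigma)$. Let $\cU$ be an ultrafilter containing all sets
$\{(n,r):n\ge n_0,\ r\ge R(n)\}$, where $n_0$ and the function $R$ are
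arbitrary.

From now on $F=F_n$, and limits and the symbol $o(\cdot)$ refer to $\cU$. An
assertion about the family is meant to hold on a set of indices that belongs
to $\cU$. When $M=\C$, a quantity that is $o(N)$ as $r\to\infty$ for each fixed
$n$ is $o(N)$ along $\cU$. In both cases the image of $F$ is not contained in
any fixed correspondence.

For $z\in\Sigma$ let $U_z=\{z\}\cup\{y\ge3\}/\Z$, in a cusp coordinate of
$\Omega$ at $z$. These are disjoint closed discs in $M$. Let $w_-(z)$ be the
minimum of $w$ on $U_z$.

\begin{lemma}\label{basic}
The family has the following properties.
\begin{itemize}
\item[(a)] $\int w\,dA=(2\pi+o(1))N$ and $\int w\,(2-a_1^2-a_2^2)\,dA=o(N)$. In
particular $f_1$ and $f_2$ are non-constant.
\item[(b)] $\sum_{f_j(z)=p}w(z)\le2N$ for every $p\in X_j$, with multiplicities
counted. Hence $\int w\,f_j^*\beta\le2N\int\beta$ for every non-negative
$2$-form $\beta$ on $Y_j$.
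\item[(c)] $\int\|dw\|\,dA=o(N)$.
\item[(d)] If $V$ is admissible and depends only on $n$, then
$\lim N^{-1}\int_Mw\,\Delta V\le0$.
\item[(e)] $\lim N^{-1}\sum_{z\in\Sigma}w_-(z)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $M$ is compact, then $\int dA=2\pi N$ and
$\int a_j^2\,dA=2\pi\chi_j\deg f_j$. This gives (a) and (b). Parts (c) and (d)
are trivial, and (e) is the hypothesis on $|\Sigma|$. So let $M=\C$.

(a), (b) Write $dA=e^{2\phi}dx\,dy$. On $\C$ we have
$\Delta\phi=dA-2\pi\sum_{z\in\Sigma}\delta_z$. Jensen's formula, concavity of the
logarithm and (\ref{calculus}) give, for fixed $n$,
$$\cT(r)-2\pi N\le\pi\log\frac{\cA'(r)}{2\pi r}+O(1)\le O(\log r+\log\cT(r)).$$
Thus $\cT(r)\le(2\pi+o(1))N$. On $X_j$ we have
$\alpha_j-2\pi\chi_j\omega=\Delta\psi$, where $\psi$ is bounded away from $S_j$
and $\psi=-\log\log(1/|\zeta|)+O(1)$ near $S_j$. Jensen's formula, concavity and
the first main theorem give
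$$\int w\,a_j^2\,dA=2\pi\chi_jT(r,f_j)+O\bigl(\log(2+T(r,f_j))\bigr).$$
Since $a_j\le1$, we get $\chi_jT(r,f_j)\le(1+o(1))N$. The sum of the two left
sides exceeds $(2-1/n)N$, and (a) follows. Part (b) follows from Nevanlinna's
inequality $\sum_{f_j(z)=p}w_r(z)\le T(r,f_j)+O(1)$, which is uniform in $p$.

(c) Apply the Cauchy--Schwarz inequality on $|z|<r$ with the weight
$w+1/\cA(r)$. The result is
$$\Bigl(\int\|dw\|\,dA\Bigr)^2\le
(\cT(r)+1)\cdot2\pi\log\bigl(1+\cA(r)\log r\bigr),$$
and this is $o(N^2)$ by (\ref{calculus}).

(d) The integral is at most $2\pi(\sup V-\langle V\rangle_1)$. This number does
not depend on $r$. It is finite because $V$ is locally a difference of
subharmonic functions.

(e) For $z\in\Sigma$ let $C_z=\{2<y<3\}/\Z$ and $W(z)=\int_{C_z}w\,dA$. The
sets $\{y\ge2\}/\Z$ are at mutual distance at least $2\log2$, so only finitely
many of them meet the closed unit disc. On the others, with their punctures
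filled in, $w$ is subharmonic. As $C_z$ has area $1/6$, the mean value
inequality on horocycles gives $W(z)\ge w(z)/6$ for them. Therefore
$\sum W(z)\ge(1/6-o(1))N$.

By (c), the points with $\int_{C_z}\|dw\|\,dA>W(z)$ contribute $o(N)$ to this
sum. For every other point
$$\int_2^3\min_x w\;dy\ \ge\ \iint_{C_z}(w-|w_x|)\,dx\,dy\ \ge\
4W(z)-3\int_{C_z}\|dw\|\,dA\ \ge\ W(z).$$
So $w\ge W(z)$ on some closed horocycle around $U_z$. Now $w$ is a
non-increasing function of the absolute value on $\C$, and the maximum
principle gives $w_-(z)\ge W(z)$.
\end{proof}

\section{Limits of the family}\label{limits}

\subsection{Two integral estimates}

By (a) and (b) of Lemma \ref{basic}, for a fixed open set $O\subset Y_j$,
\begin{equation}\label{tight}
\lim\frac1N\int_{f_j^{-1}(O)}w\,dA\le2\int_O\alpha_j .
\end{equation}
Choose smooth functions $\hat y_j\ge1$ on $Y_j$ that equal the height outside a
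compact set. On $\Omega$ put $t=\log(\hat y_1\circ f_1)-\log(\hat y_2\circ f_2)$.
The gradient and Laplacian of $\log\hat y_j$ are bounded and $a_j\le1$. Hence
$\|dt\|\le C$ and $|\Delta t|\le C\,dA$, with $C$ independent of $F$.

\begin{lemma}\label{energy}
For every $R>0$ the function
$$e_R=\min(u^2,1)+\|du\|^2\,\mathbf{1}_{\{|u-t|\le R\}}$$
is locally integrable on $M$ with respect to $dA$, and $\int w\,e_R\,dA=o(N)$.
\end{lemma}

\begin{proof}
The first term is at most $C(2-a_1^2-a_2^2)$, so Lemma \ref{basic}(a) applies
to it. For the second we use the identity
$$\Delta\log(e^{2v_1}+e^{2v_2})=
2\,\frac{e^{2v_1}\Delta v_1+e^{2v_2}\Delta v_2}{e^{2v_1}+e^{2v_2}}
+\frac{\|d(v_2-v_1)\|^2}{\cosh^2(v_2-v_1)}\,dA .$$
We have $\Delta\log a_j=(a_j^2-1)\,dA$ apart from positive masses at the
critical points of $f_j$. With $v_j=\log a_j$ the function
$\log(e^{2v_1}+e^{2v_2})$ is therefore admissible. Parts (a) and (d) of Lemma
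\ref{basic} give
\begin{equation}\label{kato1}
\int w\,\frac{\|du\|^2}{\cosh^2u}\,dA=o(N).
\end{equation}

For $K\ge1$ choose a smooth odd non-decreasing function $\psi$ with $\psi(s)=0$
for $|s|\le K$ and $\psi(s)=s$ for $|s|\ge2K$, whose first two derivatives are
bounded independently of $K$. Take
$$v_1=\log a_1-\max(-\psi(t),0),\qquad v_2=\log a_2-\max(\psi(t),0).$$
Then $v_j\le0$ and $v_2-v_1=u-\psi(t)$. The added terms have Laplacians bounded
by $C\,dA$ and supported in $\{|t|\ge K\}$. By (\ref{tight}) the integral of
$w\,dA$ over this set is at most $(Ce^{-K}+o(1))N$. The argument that gave
(\ref{kato1}) now gives
$$\lim\frac1N\int_{\{|t|\ge2K,\ |u-t|\le R\}}w\,\|du\|^2\,dA\le C_R\,e^{-K}.$$
On the rest of $\{|u-t|\le R\}$ we have $|u|\le2K+R$, and (\ref{kato1})
applies. Let $K\to\infty$. Local integrability follows from the same two
inequalities, since the Laplacian of an admissible function has locally finite
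mass on $M$.
\end{proof}

\subsection{The limit measure}

Identify the unit tangent bundle of $Y_j$ with $\Gamma_j\backslash G$. Let
$\Psi$ send a unit tangent vector $\xi$ of $\Omega$ to the pair of directions of
$df_1(\xi)$ and $df_2(\xi)$. It is defined almost everywhere. Consider the
Liouville measure of $\Omega$, multiplied by $w$ and normalized to mass $1$,
and take its image under $\Psi$. By (\ref{tight}) these images converge to a
probability measure $\mu$ on $\Gamma_1\backslash G\times\Gamma_2\backslash G$.

\begin{lemma}\label{invariant}
The measure $\mu$ is invariant under the diagonal right action of $G$.
\end{lemma}

\begin{proof}
Fix $g\in G$. The Liouville measure is invariant. Integrating the derivative
of $w$ along a path from $1$ to $g$ gives
$$\int|w(\xi g)-w(\xi)|\,d\xi\le C_g\int\|dw\|\,dA=o(N).$$
A holomorphic self-map of $\HH$ that fixes $i$ and has derivative close to $1$
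there is close to the identity on compact sets, by the Schwarz lemma and
Montel's theorem. So $\Psi(\xi g)$ is uniformly close to $\Psi(\xi)g$ whenever
$a_1$ and $a_2$ are close to $1$ at the base point of $\xi$. By Lemma
\ref{basic}(a) this is the case with probability tending to $1$.
\end{proof}

We need the following case of Ratner's measure classification.

\begin{thm}[\cite{Rat83,Rat91}]\label{ratner}
Let $\Gamma_1,\Gamma_2$ be lattices in $G$. A probability measure on
$\Gamma_1\backslash G\times\Gamma_2\backslash G$ that is invariant and ergodic
under the diagonal action of $G$ is either the product of the Haar measures,
or is carried by one orbit $(\Gamma_1g_1,\Gamma_2g_2)G$ for which
$g_1^{-1}\Gamma_1g_1$ and $g_2^{-1}\Gamma_2g_2$ are commensurable.
\end{thm}

We call orbits of the second kind \emph{periodic}.

\subsection{Selecting a correspondence}

Let $z\in\Sigma$, with cusp coordinate $\tau$. If $f_j(z)\in S_j$ with
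multiplicity $p$, then in a cusp coordinate of $Y_j$ the map $f_j$ lifts to
$p\tau+h(\zeta)$, where $h$ is holomorphic in the unit disc. If
$f_j(z)\notin S_j$, a lift has the same form with $p=0$.

\begin{lemma}\label{cusp}
Fix an integer $p\ge0$. Let $\psi_k(\tau)=p\tau+h_k(\zeta)$ be self-maps of
$\HH$, with $h_k$ holomorphic in the unit disc. Suppose that their hyperbolic
derivatives tend to $1$ at some points with $3\le y\le4$. Then $p\ge1$, and
$h_k-\re h_k(0)\to0$ locally uniformly in the disc.
\end{lemma}

\begin{proof}
If $p=0$, the Schwarz lemma for $h_k$ bounds the hyperbolic derivative of
$\psi_k$ by $2\pi y/\sinh(2\pi y)<1/2$. So $p\ge1$. We may assume that
$\re h_k(0)=0$. Since $|\zeta^pe^{2\pi ih_k}|<1$, the maximum principle gives
$\im h_k\ge0$.

If $\im h_k(0)$ were unbounded, a subsequence of $\psi_k/\im h_k(0)$ would
converge to a map of the same form with $p=0$ and with hyperbolic derivative
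$1$ at a point with $3\le y\le4$. We have just excluded this. So the $h_k$ form
a normal family. Every limit $\psi$ of the $\psi_k$ is an automorphism of $\HH$
with $\psi(\tau+1)=\psi(\tau)+p$. By our normalization, $\psi(\tau)=p\tau$.
\end{proof}

Let $Z$ be a correspondence, $c$ a cusp of $Z^\circ$ and $d\ge1$ an integer. Fix
coverings $\pi_1,\pi_2$ adapted to $c$. We say that $z\in\Sigma$ is
\emph{$\delta$-close} to $(Z,c,d)$ if, for some cusp coordinate $\tau$ at $z$,
the maps $f_j$ lift through $\pi_j$ to
$$\tau_j=d\cdot\tau+h_j(\zeta),\qquad\text{with }|h_j|\le\delta
\text{ for }|\zeta|\le1/2 .$$
Put
$$m(Z,c,d;\delta)=\lim\frac1N\sum_{z\ \delta\text{-close}}w_-(z).$$

\begin{prop}\label{select}
There is a triple $(Z,c,d)$ with $\inf_{\delta>0}m(Z,c,d;\delta)>0$.
\end{prop}

\begin{proof}
Give each $z\in\Sigma$ the weight $w_-(z)/N$. By Lemma \ref{basic}(e) the total
weight has a positive limit. By Lemma \ref{basic}(b), the points at which some
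$f_j$ takes a value in $S_j$ with multiplicity greater than $P$ have weight at
most $2(|S_1|+|S_2|)/P$. We discard them, for a large fixed $P$.

We also discard the points for which $2-a_1^2-a_2^2\ge\delta'$ on the whole
annulus $\{3\le y\le4\}/\Z$, where $\delta'$ tends to $0$ along $\cU$. If
$\delta'$ does so slowly enough, their weight is $o(1)$ by Lemma
\ref{basic}(a). By Lemma \ref{cusp} the remaining points satisfy
$f_j(z)\in S_j$ for both $j$.

Only finitely many values $f_j(z)=s_j$ and multiplicities $p_j$ are now
possible. Fix a choice of them whose set $\Sigma'$ of points has positive
limit weight. Uniformize $Y_j$ by a cusp coordinate at $s_j$. At $z\in\Sigma'$
the lifts are $p_j\tau+h_j(\zeta)$. By Lemma \ref{cusp} we have
$h_j=\beta_j(z)+o(1)$ on $|\zeta|\le1/2$, with $\beta_j(z)$ real, uniformly in
$z$. Let $\nu\ne0$ be the limit of the weighted distribution of
$\beta(z)=(\beta_1(z),\beta_2(z))$ in $(\R/\Z)^2$.

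For $\beta\in\R^2$ let $g_j\in G$ be the map $\tau\mapsto p_j\tau+\beta_j$, and
let $O_\beta=(\Gamma_1g_1,\Gamma_2g_2)G$. Let $\mu_\beta$ be the measure on
$O_\beta$ obtained by pushing the Liouville measure of $\{3\le y\le4\}/\Z$
forward by $(g_1,g_2)$. Since $w\ge w_-(z)$ on the corresponding annulus around
$z$, we get in the limit
$$\mu\ge c_1\int\mu_\beta\,d\nu(\beta)\qquad\text{for some }c_1>0 .$$
The union of the $O_\beta$ is a smooth image of $\R^2\times G$ in a manifold of
dimension $6$, so it has Haar measure zero. Apply Lemma \ref{invariant} and
Theorem \ref{ratner} to the ergodic components of $\mu$. It follows that
$O_\beta$ is periodic for $\nu$-almost every $\beta$.

For such $\beta$, item (iv) of the notation leaves countably many
possibilities for
$$g_2g_1^{-1}\colon\tau\mapsto\frac{p_2}{p_1}(\tau-\beta_1)+\beta_2 .$$
So these $\beta$ lie on countably many circles
$\{\beta^0+x(p_1,p_2):x\in\R\}$ in $(\R/\Z)^2$. One of the circles has mass
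$\nu_0>0$.

Put $d=\gcd(p_1,p_2)$, and compose the uniformization of $Y_j$ with
$\tau\mapsto p_j\tau/d+\beta_j^0$. The two new coverings define a
correspondence $Z$ and are adapted to a cusp $c$ of $Z^\circ$. Translating the
cusp coordinate at $z$ moves $\beta(z)$ parallel to the circle. Hence, given
$\delta$, all $z\in\Sigma'$ with $\beta(z)$ in a small neighbourhood of the
circle are $\delta$-close to $(Z,c,d)$. Thus $m(Z,c,d;\delta)\ge\nu_0$.
\end{proof}

\section{Discarding the correspondence}\label{discard}

This section proves the opposite of Proposition \ref{select}.

\begin{prop}\label{repel}
For every triple $(Z,c,d)$ we have $\lim_{\delta\to0}m(Z,c,d;\delta)=0$.
\end{prop}

The natural function to use in Lemma \ref{basic}(d) is the logarithm of the
distance to $Z$. It has to be truncated, and high in the cusps the error of
the truncation is hard to control. We therefore let the distance fade out in
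the cusps, and let the difference of the slopes take over.

Fix $Z$. There are three parameters: $0<\eta\le1/10$, $0<\kappa\le1$, and $L$,
which is large in terms of the other two. Constants $C$ depend only on $Z$ and
on auxiliary functions chosen once. Any dependence on the parameters is shown
by subscripts.

\subsection{A potential on the space of directions}

Let $J$ be the quotient of $\HH\times\HH\times\PP^1$ by $\Gamma_1\times\Gamma_2$,
acting by
$$(\tau_1,\tau_2,\rho)\mapsto
\bigl(\gamma_1\tau_1,\ \gamma_2\tau_2,\ \rho\,\gamma_2'(\tau_2)/\gamma_1'(\tau_1)\bigr).$$
The map $F$ lifts to the holomorphic map
$(\tau_1,\tau_2,d\tau_2/d\tau_1)\colon\Omega\to J$. Put $B=\tau_2-\tau_1$. We
define a function $v$ on finitely many manifolds, each of which maps locally
biholomorphically to $J$.

\medskip\noindent\emph{The compact part.} The functions
$$\frac{|B|^2}{y_1y_2}\qquad\text{and}\qquad
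\hat\rho=\rho\Bigl(1+\frac{B}{2iy_1}\Bigr)^{-2}
=\rho\Bigl(\frac{\tau_1-\bar\tau_1}{\tau_2-\bar\tau_1}\Bigr)^2$$
are invariant under the diagonal action of $G$. Let $T_0$ be the quotient by
$\Gamma$ of the set of triples with $|B|^2<y_1y_2/100$ and $|\hat\rho-1|<1/2$ for
which $\tau_1$ has height less than $4$ in $Z^\circ$. Fix a smooth function
$\sigma$ on $Z^\circ$ that is $0$ at height at most $2$ and $1$ at height at
least $3$. On $T_0$ put
$$A=\log\hat\rho+2\sigma(\tau_1)\log\Bigl(1+\frac{B}{2iy_1}\Bigr),\qquad
v=\log\Bigl(\frac{|B|^2}{y_1y_2}+\kappa|A|^2\Bigr).$$
Logarithms are principal values, and the term with $\sigma$ is computed in
coordinates adapted to the relevant cusp. Locally $A=\log\rho+kB$, where $k$ is
a smooth function of $(\tau_1,\tau_2)$. At height at least $3$ we have
$A=\log\rho$.

\medskip\noindent\emph{The cusps.} For each cusp $c$ of $Z^\circ$ take adapted
coordinates and put
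$$T_c=\{y_1>3,\ y_2>1,\ |\rho-1|<1/2\}\big/(n_1^{-1}\Z\times n_2^{-1}\Z).$$
This is an open subset of $J$, and on it $B$ is defined modulo
$(n_1n_2)^{-1}\Z$. Fix a smooth function $\theta$ on $\C/(n_1n_2)^{-1}\Z$ that
equals $|B|^2$ near $0$, is positive away from $0$, and is constant for
$|\im B|\ge1$. Then $\sqrt\theta$ is Lipschitz, and the Laplacian of $\log\theta$
is bounded below.

Let $\ell$ be a smooth convex function with $\ell(y)=-2\log y$ for $y\le1/\eta$
and $\ell'(y)=-\eta$ for $y\ge3/\eta$. Fix a smooth even convex function $q$ with
$q(s)=0$ for $|s|\le1$ and $q(s)=|s|/2-1$ for $|s|\ge3$. On $T_c$ define $b$
and $v$ by
$$\log b=\frac{\ell(y_1)+\ell(y_2)}2+q\bigl(\ell(y_1)-\ell(y_2)\bigr),\qquad
v=\log\bigl(b\,\theta(B)+\kappa|\log\rho|^2\bigr).$$
The function $\log b$ is convex and non-decreasing in the pair
$(\ell(y_1),\ell(y_2))$, so it is plurisubharmonic. With $y_*=\min(y_1,y_2)$ we
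have
\begin{equation}\label{weight}
e^{\ell(y_*)-1}\le b\le e^{\ell(y_*)}\le Ce^{-\eta y_*},\qquad
|\ell'(y)|\le2/y+2\eta .
\end{equation}
If $y_1,y_2\le1/\eta$ and $y_1/y_2$ is close to $1$, then $b=1/(y_1y_2)$.

\medskip\noindent\emph{Truncation.} Fix a smooth function $\Phi\le0$ with
$0\le\Phi'\le1$, such that $\Phi(s)=0$ for $s\ge-1$ and $\Phi(s)=s+3/2$ for
$s\le-2$. Define $V\colon J\to[-\infty,0]$ by
$$V(x)=\sum_{x'}L\,\Phi\bigl(v(x')/L\bigr).$$
The sum runs over the points $x'$ above $x$ that lie in $T_0$ with $\tau_1$ of
height at most $7/2$, or in some $T_c$ with $y_1>7/2$.

\begin{lemma}\label{local}
There is an integer $m_0$, depending only on $Z$, with the following property
for large $L$. Near each point of $J$, the function $V$ is a sum of at most
$m_0$ functions, each of which is $L\Phi(v/L)$ on an open subset of $T_0$ or of
some $T_c$.
\end{lemma}

\begin{proof}
Only points with $v\le-L$ contribute. Those in $T_0$ of height at most $7/2$
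form a compact set, and the number of them above a point of $J$ is bounded in
terms of $Z$.

Consider a point of $T_c$ with $v\le-L$. There $\log\rho$ is small. If
$y_*\le4$, then $b$ is bounded below by (\ref{weight}), so $B$ is close to $0$
modulo $(n_1n_2)^{-1}\Z$. In particular $y_2\ge2$ in all cases. So the set
$\{v\le-L,\ y_1\ge7/2\}\subset T_c$ is closed in $J$.

If moreover $3<y_1<4$, the point has a representative with $B$ close to $0$.
This representative is unique up to a simultaneous translation by
$n_1^{-1}\Z\cap n_2^{-1}\Z=\Z$, so it defines one point of $T_0$. There
$b\theta=|B|^2/(y_1y_2)$ and $A=\log\rho$. Thus for $3<y_1<4$ the sets
$\{v\le-L\}$ in $T_c$ and in the part of $T_0$ at $c$ correspond bijectively,
and the two definitions of $v$ agree. So the summands match across height
$7/2$.
\end{proof}

\subsection{The Laplacian of the potential}

We now pull $V$ and its summands back to $\Omega$. They are not identically
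$-\infty$ on any open set, because the image of $F$ is not contained in $Z$.

\begin{lemma}\label{laplace}
There is a function $E\ge0$ on $\Omega$, with $E\,dA$ of locally finite mass on
$M$, such that every summand of $V$ has Laplacian at least $-E\,dA$, and
$$\lim\frac1N\int w\,E\,dA\le C(\sqrt\kappa+\eta)+\frac{C_{\eta,\kappa}}L .$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{chain}
\Delta\bigl(L\Phi(v/L)\bigr)=\Phi'(v/L)\,\Delta v+\frac1L\Phi''(v/L)\,\|dv\|^2\,dA .
\end{equation}
We bound $\Delta v$ from below where $v\le-L$, and $\|dv\|$ from above where
$-2L\le v\le-L$. In these regions $|\log\rho|$ is small, and $|u-t|\le R$ for
some $R$ that depends only on $Z$. Two identities hold along the curve:
$$dB=(\rho-1)\,d\tau_1,\qquad
d\log\rho=2\,\partial u+\frac1i\Bigl(\frac{d\tau_2}{y_2}-\frac{d\tau_1}{y_1}\Bigr).$$
The last bracket has norm at most $2$, and it equals
$(e^{u+i\arg\rho}-1)\,d\tau_1/y_1$. Hence
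\begin{equation}\label{derivs}
\|dB\|\le C\,|\log\rho|\,\|d\tau_1\|,\qquad
\|d\log\rho\|\le C\bigl(\sqrt{e_R}+|\log\rho|\bigr).
\end{equation}

\emph{Estimates on $T_0$.} We work in finitely many relatively compact charts.
There $e^v$ is the squared norm of the holomorphic section $(B,\log\rho)$ of the
trivial bundle of rank two, for the Hermitian metric
$$\frac{|\xi_1|^2}{y_1y_2}+\kappa\,|\xi_2+k\xi_1|^2 .$$
Fix a point, let $k_0$ be the value of $k$ at it, and put
$\xi_2'=\sqrt\kappa\,(\xi_2+k_0\xi_1)$. In the coordinates $(\xi_1,\xi_2')$ the
metric differs from $|\xi_1|^2/(y_1y_2)+|\xi_2'|^2$ by $O(\sqrt\kappa)$ in the
$C^2$ norm. The latter metric has seminegative curvature, because
$-\log(y_1y_2)$ is plurisubharmonic. So the curvature of our metric is at most
$C\sqrt\kappa$ in the sense of Griffiths. The usual inequality for the norm of
a holomorphic section, with $a_j\le1$, gives
\begin{equation}\label{lap0}
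\Delta v\ge-C\sqrt\kappa\,dA .
\end{equation}
Furthermore $|B|+|\log\rho|\le C_\kappa e^{v/2}$. So (\ref{derivs}) gives
$\|d\,e^{v/2}\|\le C_\kappa e^{v/2}+C\sqrt{e_R}$. Where $v\ge-2L$ we obtain
\begin{equation}\label{grad0}
\|dv\|^2\le C_\kappa+Ce^{2L}e_R .
\end{equation}

\emph{Estimates on $T_c$.} Since $\rho$ is close to $1$, the norms $\|d\tau_1\|$
and $\|d\tau_2\|$ are comparable. Both are therefore at most $Cy_*$. The
functions $\log b$ and $\log|\log\rho|$ are subharmonic, and
$\Delta\log\theta(B)\ge-C\|dB\|^2dA$. The identity in the proof of Lemma
\ref{energy} and (\ref{derivs}) give
$$\Delta v\ge-C\,\frac{b\theta}{e^v}\,|\log\rho|^2\,y_*^2\,dA
\ge-\frac C\kappa\,b\theta\,y_*^2\,dA .$$
Near a point where $v=-\infty$ we have $\theta=|B|^2$ and $v$ is subharmonic, so
the inequality holds there too. Now $b\theta\le C\sqrt b\,e^{v/2}$, and
$\sqrt b\,y_*^2\le C_\eta$ by (\ref{weight}). Hence
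\begin{equation}\label{lapc}
\Delta v\ge-C_{\eta,\kappa}\,e^{-L/2}\,dA .
\end{equation}
By (\ref{weight}) we also have $\|d\log b\|\le C(1+\eta\|d\tau_1\|)$ and
$\sqrt b\,\|d\tau_1\|\le C_\eta$. With (\ref{derivs}) this gives
$$\|d\,e^{v/2}\|\le C\sqrt{b\theta}\,\bigl(1+\eta\|d\tau_1\|\bigr)
+C_\eta|\log\rho|+C\sqrt{e_R}.$$
Where $v\ge-2L$, the number $e^{v/2}$ is at least each of $\sqrt{b\theta}$,
$\sqrt\kappa\,|\log\rho|$ and $e^{-L}$. Therefore
\begin{equation}\label{gradc}
\|dv\|^2\le C_{\eta,\kappa}+C\,Q_c+Ce^{2L}e_R,
\end{equation}
where
$$Q_c=\eta^2\sum_{j=1}^2\min\bigl(1,e^{2L-\eta y_j}\bigr)\,\|d\tau_j\|^2 .$$
We extend the $j$-th term by zero where $f_j$ lies outside the cusp
neighbourhood $\{y_j>1\}$. That term times $dA$ is then the pull-back under
$f_j$ of a non-negative form on $Y_j$ of mass at most
$$\eta^2\int_0^\infty\min(1,e^{2L-\eta y})\,dy=\eta(2L+1).$$
Lemma \ref{basic}(b) gives $\int w\,Q_c\,dA\le C\eta LN$.

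By (\ref{chain}) and (\ref{lap0})--(\ref{gradc}) we can take
$$E=C\sqrt\kappa+\frac{C_{\eta,\kappa}}L+\frac CL\sum_cQ_c+Ce^{2L}e_R .$$
The bound on its integral follows from Lemma \ref{basic}(a), the estimate for
$Q_c$, and Lemma \ref{energy}.
\end{proof}

So $V$ is admissible, and $P=\Delta V+m_0E\,dA$ is a positive measure on $M$.
Lemma \ref{basic}(d) yields
\begin{equation}\label{upper}
\lim\frac1N\int_Mw\,dP\le C(\sqrt\kappa+\eta)+\frac{C_{\eta,\kappa}}L .
\end{equation}

\subsection{The mass at a close point}

\begin{lemma}\label{gain}
Let $\eta\le1/(10d)$, and let $\delta$ be small in terms of $Z$, $d$ and $L$.
If $z\in\Sigma$ is $\delta$-close to $(Z,c,d)$, then $P(U_z)\ge1/7$.
\end{lemma}

\begin{proof}
Put $r_1=e^{-16\pi}$ and $r_2=e^{-8\pi}$, the radii of the circles $y=8$ and
$y=4$ in the coordinate $\zeta$. On $|\zeta|\le r_2$ the functions
$$B=h_2-h_1,\qquad
\rho=\frac{d+2\pi i\,\zeta h_2'(\zeta)}{d+2\pi i\,\zeta h_1'(\zeta)}$$
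are holomorphic, and $B$ and $\log\rho$ are $O(\delta)$. The essential point is
that $\rho(0)=1$. So $\log\rho=\zeta A_1(\zeta)$ with $A_1$ holomorphic. Also $B$
is not identically zero, since the image of $F$ does not lie in $Z$.

The punctured disc is mapped into the part of $T_c$ with $y_1>7/2$, and on it
$$v=\log\bigl(b\,|B|^2+\kappa\,|\zeta|^2|A_1|^2\bigr)\le-2L .$$
Thus one summand of $V$ is $v+3L/2$. The sum of the others is bounded above and
has Laplacian at least $-m_0E\,dA$, also across $z$. Hence $P\ge\Delta v$ on the
disc $|\zeta|<r_2$.

Compare $v$ with the subharmonic function
$$\tilde v=\log\Bigl(\frac{|B|^2}{(7d)^2}+\kappa\,r_1^2\,|A_1|^2\Bigr).$$
On both circles $b=1/(y_1y_2)$, because $y_1/y_2$ is close to $1$ and
$y_j\le9d\le1/\eta$. On $|\zeta|=r_1$ we have $y_j\ge7d$, so $v\le\tilde v$. On
$|\zeta|=r_2$ we have $y_j\le5d$, so $v\ge\tilde v+\log(49/25)$. The circular
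means of $\tilde v$ are non-decreasing. By Jensen's formula
$$\log\frac{49}{25}\le\langle v\rangle_{r_2}-\langle v\rangle_{r_1}
=\frac1{2\pi}\int_{r_1}^{r_2}(\Delta v)\{|\zeta|<s\}\,\frac{ds}s\le4\,P(U_z).$$
Since $\log(49/25)>4/7$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{repel}]
The discs $U_z$ are disjoint, and $w\ge w_-(z)$ on $U_z$. Lemma \ref{gain} and
(\ref{upper}) show that for small $\delta$
$$m(Z,c,d;\delta)\le7C(\sqrt\kappa+\eta)+\frac{7C_{\eta,\kappa}}L .$$
Choose $\eta$ and $\kappa$ small, then $L$ large, and finally $\delta$ small.
\end{proof}

\section{The main theorems and unicity}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
If either theorem were false, Section \ref{family} would give a family to
which both Proposition \ref{select} and Proposition \ref{repel} apply. These
contradict each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unicity}]
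Here $\Sigma=f_j^{-1}(S_j)$ for both $j$, and $\chi_j=|S_j|-2\ge1$. The
hypothesis on the deficiencies gives
$$\Nb(r,\Sigma)\le(\chi_j+\varepsilon'+o(1))\,T(r,f_j)
\le(1+\varepsilon'+o(1))\,\chi_jT(r,f_j)$$
as $r\to\infty$. Take $\varepsilon'=\varepsilon/2$, with $\varepsilon$ from Theorem
\ref{main1}. Then $2/(1+\varepsilon')>2-\varepsilon$, so the inequality of that
theorem fails for all large $r$. Hence $(f_1,f_2)$ lies on one of the
exceptional correspondences.
\end{proof}

\begin{rem}
Suppose that $S_1=S_2$ and that the Fuchsian group of $\PP^1\setminus S_1$ is its
own commensurator in $G$. Then the diagonal is the only correspondence, and
the conclusion of Corollary \ref{unicity} becomes $f_1=f_2$.
\end{rem}

We end with the case $M=\PP^1$ and $S_1=S_2=\{0,1,\infty\}$ of Theorem
\ref{main2}. The correspondences are now the curves
$(\lambda(\tau),\lambda(\gamma\tau))$ with $\gamma\in\mathrm{GL}_2^+(\mathbb{Q})$.
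The result improves on what the $abc$ theorem for polynomials gives when it is
applied to two triples separately.

\begin{cor}
There are an absolute constant $\varepsilon>0$ and finitely many such modular
curves with the following property. Let $P_1+Q_1=R_1$ and $P_2+Q_2=R_2$ be two
triples of non-zero coprime complex polynomials, of maximal degrees
$d_1,d_2\ge1$. Let $s$ be the number of distinct zeros of the product of all
six polynomials. Then
$$d_1+d_2\le(2-\varepsilon)(s-1),$$
unless $(P_1/R_1,P_2/R_2)$ takes its values in one of these curves.
\end{cor}

\begin{proof}
Apply Theorem \ref{main2} with $\delta_0=1$ and $f_j=P_j/R_j$. We have
$\deg f_j=d_j$ and $|\Sigma|\le s+1$.
\end{proof}

\end{document}
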